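\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MAP}{\mathrm{MAP}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\CATI}{\mathrm{CAT}_{\infty}}
\newcommand{\Span}{\mathrm{Span}}
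\newcommand{\BISPAN}{\mathrm{BISPAN}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ladj}{L\text{-}\mathrm{ladj}}
\newcommand{\dist}{L\text{-}\mathrm{dist}}
\newcommand{\ostar}{\circledast}
\newcommand{\xto}{\xrightarrow}
\newcommand{\xfrom}{\xleftarrow}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\itcat}{$(\infty,2)$-category}
\newcommand{\itcats}{$(\infty,2)$-categories}

\title[Bispans as Natural Operations]{Bispans as Natural Operations:\\ A Short Proof of the Universal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto and Haugseng proved that distributive functors out of an \icat{} of spans are corepresented by an \itcat{} of bispans. We give a short proof of their theorem in its full generality. We form the \itcat{} of all natural operations on distributive functors valued in \icats{}, identify these operations with bispans by evaluating them on free objects, and obtain the universal property by a double-dual argument. The universal property of spans is proved along the way. Apart from formal properties of functor categories, the only theorem on general \itcats{} that we use is the Yoneda lemma. In particular, we need no homotopy-coherent adjunctions, lax transformations, or fibrations of \itcats{}.
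\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operations that make sense naturally in all commutative semirings are the polynomials, as one sees by evaluating an operation on the generators of a free semiring. The main theorem of Elmanto and Haugseng \cite{EH} is a higher-categorical relative of this fact, in which sums and products are indexed by morphisms in an \icat{}. The purpose of this paper is to prove their theorem by following the analogy literally.

\subsection{The universal property of bispans}

Let $\cC$ be an \icat{} with two classes of morphisms: $\cC_F$, which indexes products, and $\cC_L$, which indexes sums. A functor from the \icat{} of spans $\Span_F(\cC)$ to an \itcat{} provides a restriction $s^{\ostar}$ for every morphism $s$ and a product $f_{\otimes}$ for every $f$ in $\cC_F$. It is called \emph{$L$-distributive} if $l^{\ostar}$ has a left adjoint $l_{\oplus}$ for $l$ in $\cC_L$, these adjoints satisfy base change, and the products distribute over them. One expects every composite of such operations to have a normal form $l_{\oplus}f_{\otimes}s^{\ostar}$, recorded by a \emph{bispan}
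\begin{equation}\label{eq:bispan}
x \xfrom{s} e \xto{f} b \xto{l} y, \qquad f \in \cC_F,\quad l \in \cC_L.
\end{equation}
The theorem says that this is true coherently. Its precise form is Theorem~\ref{thm:main} below, which is \cite[Theorem 2.5.1]{EH}.

\begin{thm}[Elmanto--Haugseng]\label{thm:intro}
For every bispan triple $(\cC,\cC_F,\cC_L)$ there is an \itcat{} $\BISPAN_{F,L}(\cC)$, with the objects of $\cC$ as objects and bispans as morphisms, such that for every \itcat{} $\cX$ restriction is an equivalence
\[ \FUN(\BISPAN_{F,L}(\cC),\cX) \isoto \FUN_{\dist}(\Span_F(\cC),\cX). \]
\end{thm}

Walker \cite{Walker} had earlier proved a version for bicategories. The proof in \cite{EH} uses Street's observation \cite{Street} that distributivity diagrams are pullbacks in a category of spans. This reduces the theorem to the universal property of the \itcat{} of spans, where most of the difficulty lies. We make the same reduction, and prove both of its halves.

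\subsection{The universal property of spans}

The \itcat{} of spans corepresents \emph{left adjointable} functors, for which only the left adjoints and base change are required. This goes back to Hermida \cite{Hermida} for bicategories and to Gaitsgory and Rozenblyum \cite{GR} for \itcats{}. The later proofs known to us follow one of two routes.

The first starts from an \itcat{} that has the universal property for abstract reasons, and then computes its mapping \icats{}. This is done by Stefanich \cite{Stefanich}, in \cite[\S 2.3]{EH}, and in greater generality by Cnossen, Lenz, and Linskens \cite{CLL}, who organize the computation as a recognition principle in terms of free adjointable functors. In \cite{EH} and \cite{CLL} the existence step rests on the theorem of Riehl and Verity on coherent adjunctions \cite{RV}, and on a description of adjoints in functor \itcats{} that comes from the theory of lax transformations \cite{HaugsengLax}. Abell\'an \cite{Abellan} has recently treated the related problem without base change, identifying the abstract universal object with an \itcat{} of free bifibrations.

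The second route is that of Macpherson \cite{Macpherson}, and it is the closest to ours. He defines the \itcat{} of spans by means of the free adjointable functors, and constructs a section of the restriction functor. To obtain the universal property he then puts this construction in families, using a two-dimensional Grothendieck construction.

\subsection{Natural operations}

Let $\cM$ be the \itcat{} of left adjointable functors $\cD^{\op} \to \CATI$, and let $\cT$ be the full sub-\itcat{} of $\FUN(\cM,\CATI)$ on the evaluation functors. Thus a morphism in $\cT$ is an operation $\Phi(x) \to \Phi(y)$ that is natural in $\Phi \in \cM$. The proof has three steps.
\begin{enumerate}[(1)]
\item Spans out of $x$ form the free object of $\cM$ on a generator at $x$. Hence natural operations are spans (\S\ref{sec:free}).
\item Every $\Phi \in \cM$ extends tautologically to $\cT$. The embedding of $\cT$ in its double dual shows that this gives an equivalence $\cM \simeq \FUN(\cT,\CATI)$. The universal property for an arbitrary target follows, since adjointability can be tested on mapping \icats{} (\S\ref{sec:ops}).
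\item For $\cD = \Span_F(\cC)^{\op}$, a formula for mapping spaces in slices shows that left adjointable means distributive (\S\ref{sec:dist}).
\end{enumerate}

The main simplification is step (2). It replaces both the existence theorem and the comparison in the first route, and the argument in families in the second. It also gives the equivalence of functor \itcats{} at once. In step (3), the slice formula replaces the analysis of squares of spans in \cite[\S 2.5]{EH}.

Step (1) is Macpherson's bivariant Yoneda lemma, in the variance used in \cite{CLL}; we include a short proof, based like the earlier ones on the idea of free fibrations \cite{GHN}. The idea of recovering a theory from the natural operations on its models is Lawvere's \cite{Lawvere}; see \cite{LWP} for its enriched forms and their history.

The results we quote are the Yoneda lemma, straightening and relative Kan extensions for \icats{}, and the construction of the \icat{} $\Span_F(\cC)$ that appears in the statement. All of these are also used in \cite{EH}, and we use no result of that paper.

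\subsection{Notation}\label{sec:notation}

Our terminology agrees with that of \cite{EH}.
\begin{itemize}
\item $\CATI$ is the \itcat{} of small \icats{}, and $\FUN$ is the internal hom of \itcats{}. Mapping \icats{} are denoted $\MAP$, mapping spaces $\Map$, and underlying $\infty$-groupoids $(-)^{\simeq}$. The superscript $\op$ reverses 1-morphisms.
\item We put $\cX^{\vee} := \FUN(\cX,\CATI)$, and write $G^{\vee}$ for precomposition with a functor $G$. Functors $\cX \to \cY^{\vee}$ and $\cY \to \cX^{\vee}$ are \emph{transposes} if they come from the same functor on $\cX \times \cY$.
\item A \emph{locally full} sub-\itcat{} $\cX_0 \subseteq \cX$ is specified by its objects and 1-morphisms. A functor to $\cX$ factors through $\cX_0$, essentially uniquely, exactly when its values on objects and 1-morphisms lie in $\cX_0$. It follows that $\FUN(\cY,\cX_0) \subseteq \FUN(\cY,\cX)$ is again locally full, and that its morphisms are the transformations with components in $\cX_0$. It is full if $\cX_0$ is.
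\item We choose a universe in which $\cC$ and $\cD$ are small. Functor \itcats{} with large source are formed in a larger universe.
\end{itemize}

\section{Natural operations and bispans}

\subsection{The Yoneda lemma and double duals}

We begin with the Yoneda lemma. It is only needed for one object and one functor at a time.

\begin{thm}[{Hinich \cite[\S 6.2]{Hinich}}]\label{thm:yoneda}
Let $\cX$ be a locally small \itcat{}. The Yoneda embedding $\cX \to (\cX^{\op})^{\vee}$ is fully faithful. For $x \in \cX$ and $H \in \cX^{\vee}$, evaluation at $\id_x$ is an equivalence $\MAP_{\cX^{\vee}}(\MAP_{\cX}(x,-),H) \to H(x)$.
\end{thm}

We say that $u \in G(x)$ \emph{represents} $G \in \cX^{\vee}$ if $f \mapsto G(f)(u)$ is an equivalence $\MAP_{\cX}(x,y) \to G(y)$ for every $y$. The theorem then provides an equivalence $\MAP_{\cX}(x,-) \simeq G$ taking $\id_x$ to $u$, so for every $H$ we have
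\begin{equation}\label{eq:yoneda}
\MAP_{\cX^{\vee}}(G,H) \isoto H(x), \qquad \alpha \mapsto \alpha_x(u).
\end{equation}

\begin{cor}\label{cor:dual}
For a small \itcat{} $\cX$, the transpose $\delta \colon \cX \to \cX^{\vee\vee}$ of the identity of $\cX^{\vee}$ is fully faithful.
\end{cor}
\begin{proof}
Put $P := \MAP_{\cX}(x,-)$. Theorem~\ref{thm:yoneda} says that $\id_x \in P(x) = (\delta x)(P)$ represents $\delta x$. By \eqref{eq:yoneda} for $\cX^{\vee}$, the functor $\alpha \mapsto \alpha_P(\id_x)$ is an equivalence
\[ \MAP(\delta x,\delta y) \isoto P(y) = \MAP_{\cX}(x,y). \]
It is left inverse to the functor induced by $\delta$, which is therefore an equivalence too.
\end{proof}

\subsection{Adjointable functors}

In this subsection we recall adjointable functors and prove two standard criteria for recognizing them. Adjunctions and mates are always taken in the homotopy 2-category.

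\begin{defn}
A commutative square
\[
\begin{tikzcd}
b \arrow{r}{r} \arrow{d}[swap]{\beta} & a \arrow{d}{\alpha} \\
b' \arrow{r}{r'} & a'
\end{tikzcd}
\]
in an \itcat{} is \emph{left adjointable} if $r$ and $r'$ have left adjoints $\ell$ and $\ell'$, and the \emph{mate} $\ell'\alpha \to \ell'\alpha r\ell \simeq \ell' r'\beta\ell \to \beta\ell$ is invertible. Functors of \itcats{} preserve such squares. They are also closed under vertical pasting, since the mate of a pasting is the pasting of the mates.
\end{defn}

\begin{remark}\label{rmk:universal}
Suppose the square lies in $\CATI$. Call a morphism $A \to rB$ \emph{universal} if the induced map $\Map(B,B') \to \Map(A,rB')$ is an equivalence for all $B'$. Then $r$ has a left adjoint if and only if every $A$ is the source of a universal morphism, and the universal morphisms are then the units $\eta_A$, up to equivalence. The mate at $A$ is adjoint to
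\[ \alpha(\eta_A) \colon \alpha A \to \alpha r\ell A \simeq r'\beta\ell A. \]
So if both left adjoints exist, the square is left adjointable if and only if $\alpha$ takes universal morphisms to universal morphisms.
\end{remark}

\begin{defn}
A \emph{span pair} $(\cD,\cD_L)$ is an \icat{} with a subcategory containing all objects and equivalences, such that for $l$ in $\cD_L$ and arbitrary $g$ there is a pullback
\begin{equation}\label{eq:pullback}
\begin{tikzcd}
x' \arrow{r}{g'} \arrow{d}[swap]{l'} & x \arrow{d}{l} \\
y' \arrow{r}{g} & y
\end{tikzcd}
\end{equation}
with $l'$ in $\cD_L$. For a functor $\Phi \colon \cD^{\op} \to \cX$ we write $g^{\ostar} := \Phi(g)$, and $l_{\oplus}$ for a left adjoint of $l^{\ostar}$. Consider the squares
\[
\begin{tikzcd}
\Phi(y) \arrow{r}{l^{\ostar}} \arrow{d}[swap]{g^{\ostar}} & \Phi(x) \arrow{d}{g'^{\ostar}} \\
\Phi(y') \arrow{r}{l'^{\ostar}} & \Phi(x'),
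\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\Phi(y) \arrow{r}{l^{\ostar}} \arrow{d}[swap]{\phi_y} & \Phi(x) \arrow{d}{\phi_x} \\
\Psi(y) \arrow{r}{l^{\ostar}} & \Psi(x).
\end{tikzcd}
\]
We call $\Phi$ \emph{left $L$-adjointable}, or just \emph{adjointable}, if the first square is left adjointable for every pullback \eqref{eq:pullback}. A transformation $\phi \colon \Phi \to \Psi$ between adjointable functors is \emph{adjointable} if the second square is left adjointable for every $l$ in $\cD_L$. These functors and transformations specify a locally full sub-\itcat{} $\FUN_{\ladj}(\cD^{\op},\cX)$ of $\FUN(\cD^{\op},\cX)$.
\end{defn}

Until the end of \S\ref{sec:ops} we fix a span pair $(\cD,\cD_L)$ and put
\[ \cM := \FUN_{\ladj}(\cD^{\op},\CATI) \subseteq (\cD^{\op})^{\vee}. \]

\begin{lemma}\label{lem:rep}
Let $\cX$ be a small \itcat{}. A functor $\Phi \colon \cD^{\op} \to \cX$ is adjointable if and only if the functor
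\[ \cX^{\op} \to (\cD^{\op})^{\vee}, \qquad t \mapsto \MAP_{\cX}(t,\Phi(-)), \]
factors through $\cM$. A transformation between adjointable functors is adjointable if and only if it is so after applying each $\MAP_{\cX}(t,-)$.
\end{lemma}
\begin{proof}
We claim that $r \colon b \to a$ has a left adjoint in $\cX$ if and only if every $\MAP_{\cX}(t,r)$ has a left adjoint and precomposition with any $t' \to t$ preserves universal morphisms. If $\ell \dashv r$ with unit $\eta$, then the morphisms $\eta g \colon g \to r\ell g$ for $g \colon t \to a$ are universal, which gives one direction. Conversely, choose a universal morphism $\eta \colon \id_a \to r\ell$. Then $\eta r$ is also universal, so there is $\epsilon \colon \ell r \to \id_b$ with $r\epsilon \circ \eta r \simeq \id$. We have
\[ r(\epsilon\ell \circ \ell\eta) \circ \eta \simeq r\epsilon\ell \circ \eta r\ell \circ \eta \simeq \eta, \]
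so $\epsilon\ell \circ \ell\eta \simeq \id$ by universality of $\eta$. This proves the claim.

Apply the claim and Remark~\ref{rmk:universal} to $r = l^{\ostar}$ for all $l$ in $\cD_L$. The remaining conditions, for functors and for transformations, ask that certain mates be invertible. The functors $\MAP_{\cX}(t,-)$ preserve mates and jointly detect invertible 2-morphisms, so the lemma follows.
\end{proof}

Straightening \cite[\S 3.2]{HTT} identifies functors $\cD^{\op} \to \CATI$ with cartesian fibrations over $\cD$. It identifies the \icat{} of natural transformations with that of functors over $\cD$ that preserve cartesian morphisms, compatibly with passing to fibres (see also \cite{GHN}). Call a morphism in such a fibration \emph{$L$-cocartesian} if it is cocartesian and lies over $\cD_L$. The following translation is well known; compare \cite[\S 3]{CLR}.

\begin{lemma}\label{lem:fib}
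Let $\cE \to \cD$ be the cartesian fibration for $\Phi \colon \cD^{\op} \to \CATI$. Consider commutative squares
\[
\begin{tikzcd}
a' \arrow{r}{h} \arrow{d}[swap]{u'} & a \arrow{d}{u} \\
b' \arrow{r}{k} & b
\end{tikzcd}
\]
in $\cE$ that lie over a pullback \eqref{eq:pullback}, where $h$ is cartesian and $u$ is $L$-cocartesian.
\begin{enumerate}[(i)]
\item $\Phi$ is adjointable if and only if $\cE$ has all cocartesian lifts of morphisms in $\cD_L$ and, in every such square with $k$ cartesian, $u'$ is cocartesian.
\item If $\Phi$ is adjointable, then in every such square with $u'$ cocartesian, $k$ is cartesian.
\item A transformation between adjointable functors is adjointable if and only if the corresponding functor over $\cD$ preserves $L$-cocartesian morphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
A morphism $u \colon a \to b$ over $l$ factors as a morphism $u_0 \colon a \to l^{\ostar}b$ in a fibre followed by a cartesian morphism. Maps $b \to c$ over a morphism $m$ are the same as maps $b \to m^{\ostar}c$ in the fibre, and maps $a \to c$ over $ml$ are the same as maps $a \to l^{\ostar}m^{\ostar}c$. Hence $u$ is cocartesian if and only if $u_0$ is universal.

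If $h$ and $k$ are cartesian, then $u'_0$ is $g'^{\ostar}(u_0)$ followed by the equivalence $g'^{\ostar}l^{\ostar}b \simeq l'^{\ostar}g^{\ostar}b$. Likewise, for a transformation $\phi$, the morphism $\phi(u)_0$ is $\phi_x(u_0)$ followed by $\phi_x l^{\ostar}b \simeq l^{\ostar}\phi_y b$. So (i) and (iii) follow from Remark~\ref{rmk:universal}.

For (ii), factor $k$ as a morphism $k_0$ in a fibre followed by a cartesian morphism. By (i), $k_0u'$ is cocartesian. Since $u'$ is cocartesian, so is $k_0$, which is therefore an equivalence.
\end{proof}

\subsection{Free adjointable functors}\label{sec:free}

We now show that the evaluation functors on $\cM$ are represented by \icats{} of spans.

\begin{construction}
Let $\Ar_L(\cD) \subseteq \Fun([1],\cD)$ and $\cD^L_{/y} \subseteq \cD_{/y}$ be the full subcategories on the morphisms in $\cD_L$. For $x \in \cD$, form the pullback along the source functor
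\[ \cB_x := \cD_{/x} \times_{\cD} \Ar_L(\cD). \]
Its objects are the spans $x \leftarrow z \to y$ with right leg in $\cD_L$. We call $z$ the \emph{apex}, and regard $\cB_x$ as lying over $\cD$ by means of $y$.

The target functor $\Ar_L(\cD) \to \cD$ is a cartesian fibration whose cartesian morphisms are the pullback squares, and $\cB_x \to \Ar_L(\cD)$ is a right fibration. So $\cB_x \to \cD$ is a cartesian fibration, in which a morphism is cartesian exactly when the square formed by the right legs is a pullback. It classifies a functor
\[ B_x \colon \cD^{\op} \to \CATI, \qquad B_x(y) \simeq \cD_{/x} \times_{\cD} \cD^L_{/y}. \]
We write $1_x \in B_x(x)$ for the identity span. For $\sigma = (x \leftarrow z \to y)$ and $\tau = (x \leftarrow v \to w)$, the definition gives
\begin{equation}\label{eq:maps}
\Map_{\cB_x}(\sigma,\tau) \simeq \Map_{\cD_{/x}}(z,v) \times_{\Map_{\cD}(z,w)} \Map_{\cD}(y,w).
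\end{equation}
\end{construction}

\begin{lemma}\label{lem:Badj}
The functor $B_x$ is adjointable. So is the functor $y \mapsto \cD^L_{/y}$ corresponding to $\Ar_L(\cD)$. In both cases $l_{\oplus}$ is given by composition with $l$.
\end{lemma}
\begin{proof}
By \eqref{eq:maps}, a morphism in $\cB_x$ that is invertible on apexes is cocartesian. Composing the right leg with $l \in \cD_L$ gives such a lift of $l$ with any prescribed source. Thus the $L$-cocartesian morphisms are exactly the morphisms over $\cD_L$ that are invertible on apexes.

Now take a square as in Lemma~\ref{lem:fib}(i), with $u \colon \sigma \to \tau$ and with $k$ over $w' \to w$. On apexes, $u'$ is the map
\[ z \times_y (y \times_w w') \simeq z \times_w w' \to v \times_w w', \]
which is invertible because $z \to v$ is. For $\Ar_L(\cD)$, omit the maps to $x$ from this argument.
\end{proof}

We use the following special case of the existence and uniqueness of relative Kan extensions, together with its dual.

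\begin{propn}[{Lurie \cite[4.3.1.4, 4.3.1.7, 4.3.2.15]{HTT}}]\label{propn:kan}
Let $\cB$ and $\cE$ be \icats{} over $\cD$, and let $\cB_0 \subseteq \cB$ be a coreflective full subcategory, with counits $c_b \colon b_0 \to b$. Suppose $\cE$ has all cocartesian lifts of the images of the $c_b$ in $\cD$. Then restriction to $\Fun_{/\cD}(\cB_0,\cE)$ is an equivalence on the full subcategory of $\Fun_{/\cD}(\cB,\cE)$ of functors that take every $c_b$ to a cocartesian morphism.
\end{propn}

\begin{propn}\label{propn:free}
For every $\Phi \in \cM$, evaluation at $1_x$ is an equivalence
\[ \MAP_{\cM}(B_x,\Phi) \isoto \Phi(x). \]
\end{propn}
\begin{proof}
Let $\cE \to \cD$ be the cartesian fibration for $\Phi$. By Lemma~\ref{lem:fib}(iii), the left-hand side is the \icat{} of functors $G \colon \cB_x \to \cE$ over $\cD$ that preserve both cartesian and $L$-cocartesian morphisms.

Define $\iota \colon \cD_{/x} \to \cB_x$ by $\iota(z) := (x \leftarrow z = z)$. By \eqref{eq:maps}, $\iota$ is fully faithful and has the apex functor as a right adjoint. The counit $c_{\sigma} \colon \iota(z) \to \sigma$ is the identity on apexes and lies over the right leg of $\sigma$, so it is $L$-cocartesian. Any $L$-cocartesian morphism $u \colon \sigma \to \tau$ satisfies $uc_{\sigma} \simeq c_{\tau}$ once the apexes are identified. By cancellation, a functor $G$ therefore preserves $L$-cocartesian morphisms if and only if every $G(c_{\sigma})$ is cocartesian. Proposition~\ref{propn:kan} shows that $G \mapsto G\iota$ is an equivalence from such functors to $\Fun_{/\cD}(\cD_{/x},\cE)$.

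We claim that such a $G$ preserves cartesian morphisms if and only if $G\iota$ takes all morphisms to cartesian ones. This is necessary because $\iota$ takes all morphisms to cartesian ones. Conversely, if $k \colon \sigma' \to \sigma$ is cartesian, then the naturality square
\[
\begin{tikzcd}
\iota(z') \arrow{r} \arrow{d}[swap]{c_{\sigma'}} & \iota(z) \arrow{d}{c_{\sigma}} \\
\sigma' \arrow{r}{k} & \sigma
\end{tikzcd}
\]
lies over a pullback. Applying Lemma~\ref{lem:fib}(ii) to its image under $G$, we see that $G(k)$ is cartesian.

Finally, by cancellation a functor $\cD_{/x} \to \cE$ takes all morphisms to cartesian ones as soon as it does so for the maps to the terminal object $\id_x$. By the dual of Proposition~\ref{propn:kan}, evaluation at $\id_x$ is an equivalence from such functors over $\cD$ to $\cE_x \simeq \Phi(x)$.
\end{proof}

\subsection{The $(\infty,2)$-category of natural operations}\label{sec:ops}

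This subsection contains the main argument, which proves the universal property of spans.

\begin{construction}
The transpose of the inclusion $\cM \subseteq (\cD^{\op})^{\vee}$ takes $x \in \cD$ to the evaluation functor $\ev_x \in \cM^{\vee}$. Factor this transpose as
\[ \cD^{\op} \xto{\ i\ } \cT \xto{\ \kappa\ } \cM^{\vee}, \]
where $\cT$ is the full sub-\itcat{} on the functors $\ev_x$. Let $\sE \colon \cM \to \cT^{\vee}$ be the transpose of $\kappa$, so that $\sE(\Phi)(t) = t(\Phi)$. By construction, $i$ is essentially surjective and $i^{\vee}\sE$ is the inclusion of $\cM$.
\end{construction}

\begin{thm}\label{thm:span}
The \itcat{} $\cT$ is small, the functor $i$ is adjointable, and the following hold.
\begin{enumerate}[(i)]
\item For every \itcat{} $\cX$, restriction along $i$ is an equivalence
\[ \FUN(\cT,\cX) \isoto \FUN_{\ladj}(\cD^{\op},\cX). \]
\item There is an equivalence $\MAP_{\cT}(ix,iy) \simeq \cD_{/x} \times_{\cD} \cD^L_{/y}$, under which the span $x \xfrom{g} z \xto{l} y$ corresponds to $l_{\oplus}g^{\ostar}$.
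\item The functor $i$ is an equivalence on underlying $\infty$-groupoids.
\end{enumerate}
\end{thm}

We first compute the mapping \icats{}, and then treat the target $\CATI$.

\begin{lemma}\label{lem:homs}
There is an equivalence $\MAP_{\cT}(ix,i(-)) \simeq B_x$ taking $\id_{ix}$ to $1_x$. Moreover, $\cT$ is small and $i$ is adjointable.
\end{lemma}
\begin{proof}
Proposition~\ref{propn:free} says that $1_x \in \ev_x(B_x)$ represents $\ev_x$. By \eqref{eq:yoneda}, for every $t \in \cT$ the functor $\alpha \mapsto \alpha_{B_x}(1_x)$ is an equivalence
\[ \MAP_{\cT}(ix,t) \isoto t(B_x) = \sE(B_x)(t). \]
In other words, $1_x \in \sE(B_x)(ix)$ represents $\sE(B_x)$, and so $\MAP_{\cT}(ix,-) \simeq \sE(B_x)$. Restricting along $i$ gives the first assertion, and shows that $\cT$ is small.

A morphism $ix' \to ix$ induces a transformation $\psi \colon \sE(B_x) \to \sE(B_{x'})$. By Proposition~\ref{propn:free} there is a morphism $\phi \colon B_x \to B_{x'}$ in $\cM$ with the same value as $\psi$ on $1_x$. Then $\psi \simeq \sE(\phi)$ by \eqref{eq:yoneda}, so the restriction of $\psi$ along $i$ is $\phi$. Thus $t \mapsto \MAP_{\cT}(t,i(-))$ takes both objects and morphisms into $\cM$, and $i$ is adjointable by Lemma~\ref{lem:rep}.
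\end{proof}

\begin{propn}\label{propn:cat}
Restriction along $i$ is an equivalence $\cT^{\vee} \isoto \cM$.
\end{propn}
\begin{proof}
Since $i$ is adjointable, so is $Gi$ for every $G \in \cT^{\vee}$. If $\eta$ is the unit of $l_{\oplus} \dashv l^{\ostar}$ in $\cT$, then by naturality any transformation $G \to H$ takes components of $G(\eta)$ to components of $H(\eta)$. Its restriction is therefore adjointable by Remark~\ref{rmk:universal}. So restriction defines a functor $\sR \colon \cT^{\vee} \to \cM$, and $\sR\sE \simeq \id$ by construction.

It remains to show that $\sE\sR \simeq \id$. The transposes of these two functors are
\[ \sR^{\vee}\kappa,\ \delta \colon \cT \to \cT^{\vee\vee}. \]
They agree on objects, since both take $ix$ to the functor $G \mapsto G(ix)$. As $\delta$ is fully faithful by Corollary~\ref{cor:dual}, it follows that $\sR^{\vee}\kappa \simeq \delta\theta$ for some functor $\theta \colon \cT \to \cT$. We also have $\sE^{\vee}\delta \simeq \kappa$, because both sides are the transpose of $\sE$. Hence
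\[ \kappa\theta \simeq \sE^{\vee}\delta\theta \simeq \sE^{\vee}\sR^{\vee}\kappa \simeq (\sR\sE)^{\vee}\kappa \simeq \kappa. \]
Since $\kappa$ is fully faithful, $\theta \simeq \id$. Thus $\sR^{\vee}\kappa \simeq \delta$, and transposing gives $\sE\sR \simeq \id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
For (i), suppose first that $\cX$ is small. Composing with its Yoneda embedding and transposing gives a commutative square
\[
\begin{tikzcd}
\FUN(\cT,\cX) \arrow{r} \arrow{d} & \FUN(\cX^{\op},\cT^{\vee}) \arrow{d} \\
\FUN(\cD^{\op},\cX) \arrow{r} & \FUN(\cX^{\op},(\cD^{\op})^{\vee}).
\end{tikzcd}
\]
The horizontal functors are fully faithful. Their images consist of the functors whose value at each object of $\cT$, respectively $\cD$, is a representable presheaf on $\cX$. Since $i$ is essentially surjective, the square is a pullback. By Proposition~\ref{propn:cat}, the right vertical functor is the inclusion of the locally full sub-\itcat{} $\FUN(\cX^{\op},\cM)$. Its preimage is $\FUN_{\ladj}(\cD^{\op},\cX)$ by Lemma~\ref{lem:rep}, as required.

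If $\cX$ is large, repeat the construction in a universe where $\cX$ is small. By Lemma~\ref{lem:homs}, the resulting \itcat{} is still small in the original universe. It is then equivalent to $\cT$ under $\cD^{\op}$, since both have the universal property for small targets.

The equivalence in (ii) is that of Lemma~\ref{lem:homs}. For $\sigma = (x \xfrom{g} z \xto{l} y)$, the morphism $\iota(z) \to 1_x$ is cartesian over $g$, and $c_{\sigma} \colon \iota(z) \to \sigma$ is cocartesian over $l$. So $\sigma \simeq l_{\oplus}g^{\ostar}(1_x)$ in $B_x(y)$. On $\MAP_{\cT}(ix,i(-))$ these two functors are given by composition with the morphisms $g^{\ostar}$ and $l_{\oplus}$ of $\cT$, which proves (ii).

For (iii), note that the map $\Map_{\cD}(y,x) \to B_x(y)$ induced by $i$ is $g \mapsto g^{\ostar}(1_x)$, which is the fibre of $\iota$ over $y$. It is thus fully faithful, with image the spans whose right leg is invertible. Suppose that $l_{\oplus}g^{\ostar}$ is an equivalence in $\cT$. Evaluating this operation on the object $y \mapsto \cD^L_{/y}$ of $\cM$ gives an equivalence $\cD^L_{/x} \to \cD^L_{/y}$ that takes the terminal object $\id_x$ to $l$. So $l$ is terminal, and hence invertible. Every equivalence $ix \to iy$ therefore comes from a morphism in $\cD$. So does its inverse, and these two morphisms are inverse in $\cD$ because $i$ is a monomorphism on mapping spaces. Thus $i$ is fully faithful on underlying $\infty$-groupoids, and it is essentially surjective by construction.
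\end{proof}

\subsection{Distributivity as adjointability}\label{sec:dist}

We now define distributive functors and show that they are the adjointable functors for a suitable span pair.

\begin{notation}\label{not:span}
Let $(\cC,\cC_F)$ be a span pair, and put $\cD := \Span_F(\cC)^{\op}$. A morphism $t \to x$ in $\cD$ is a span $t \xfrom{k} u \xto{a} x$ with $k$ in $\cC_F$, and spans compose by pullback. There are functors $\cC \to \cD$ and $\cC_F^{\op} \to \cD$, written $a \mapsto a$ and $k \mapsto \bar{k}$, and the span above is $a\bar{k}$. We use three properties that come with the construction of $\cD$; see \cite{Barwick} and \cite[\S 2]{HHLN}.
\begin{enumerate}[(S1)]
\item The functor $\cC \to \cD$ is an equivalence on underlying $\infty$-groupoids.
\item The backward leg defines a map $\Map_{\cD}(t,x) \to (\cC^F_{/t})^{\simeq}$, natural in $x \in \cC$. Its fibre over $k \colon u \to t$ is identified with $\Map_{\cC}(u,x)$ by $a \mapsto a\bar{k}$.
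\item For $f \colon y \to z$ in $\cC_F$ and $u \in \cC_{/z}$, let $f_u \colon f^*u = u \times_z y \to u$ be the projection. The morphisms $\bar{f}_u \colon u \to f^*u$ form a natural transformation of functors $\cC_{/z} \to \cD$. Its naturality squares are the base change equivalences $\bar{f}_w\, a \simeq (f^*a)\bar{f}_u$ for $a \colon u \to w$.\footnote{The projections $f_u$ form a functor $\cC_{/z} \times [1] \to \cC$ whose naturality squares are pullbacks. Apply the span construction to it, with the first factor forwards and the second backwards. As this construction preserves products, we get a functor $\cC_{/z} \times [1]^{\op} \to \cD$.}
\end{enumerate}
The component of the terminal object $\id_t$ in $(\cC^F_{/t})^{\simeq}$ is contractible, so by (S1) and (S2) we may regard $\cC$ as a subcategory of $\cD$ containing all objects and equivalences. For a functor $\Phi$ on $\Span_F(\cC) = \cD^{\op}$ we write $a^{\ostar} := \Phi(a)$ and $f_{\otimes} := \Phi(\bar{f})$.
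\end{notation}

\begin{defn}
A \emph{distributivity diagram} for $x \xto{l} y \xto{f} z$, where $f$ is in $\cC_F$, is a commutative diagram
\begin{equation}\label{eq:distdiag}
\begin{tikzcd}
x \arrow{dr}[swap]{l} & f^*w \arrow{l}[swap]{\epsilon} \arrow{r}{f_w} \arrow{d} & w \arrow{d}{g} \\
 & y \arrow{r}{f} & z
\end{tikzcd}
\end{equation}
whose square is a pullback, such that for every $u \in \cC_{/z}$ the map
\begin{equation}\label{eq:distprop}
\Map_{\cC_{/z}}(u,w) \to \Map_{\cC_{/y}}(f^*u,x), \qquad a \mapsto \epsilon \circ f^*a,
\end{equation}
is an equivalence. We call $(\cC,\cC_F,\cC_L)$ a \emph{bispan triple} if $(\cC,\cC_F)$ and $(\cC,\cC_L)$ are span pairs, and all composable $l \in \cC_L$ and $f \in \cC_F$ have a distributivity diagram with $g$ in $\cC_L$.
\end{defn}

\begin{defn}
Let $(\cC,\cC_F,\cC_L)$ be a bispan triple. A functor $\Phi \colon \Span_F(\cC) \to \cX$ is \emph{$L$-distributive} if $\Phi|_{\cC^{\op}}$ is left $L$-adjointable and, for each distributivity diagram \eqref{eq:distdiag} with $l$ in $\cC_L$, the composite
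\begin{equation}\label{eq:disttr}
g_{\oplus}f_{w,\otimes}\epsilon^{\ostar} \to g_{\oplus}f_{w,\otimes}\epsilon^{\ostar}l^{\ostar}l_{\oplus} \simeq g_{\oplus}g^{\ostar}f_{\otimes}l_{\oplus} \to f_{\otimes}l_{\oplus}
\end{equation}
of a unit and a counit is invertible. These functors, together with the transformations whose restriction to $\cC^{\op}$ is adjointable, specify a locally full sub-\itcat{} $\FUN_{\dist}(\Span_F(\cC),\cX)$ of $\FUN(\Span_F(\cC),\cX)$.
\end{defn}

The next statement is the reduction used in \cite{EH}, following \cite{Street}.

\begin{propn}\label{propn:dist}
If $(\cC,\cC_F,\cC_L)$ is a bispan triple, then $(\cD,\cC_L)$ is a span pair, and for every $\cX$ we have
\[ \FUN_{\dist}(\Span_F(\cC),\cX) = \FUN_{\ladj}(\cD^{\op},\cX). \]
\end{propn}

We deduce it from the following formula.

\begin{lemma}\label{lem:slice}
Let $t \xfrom{k} u \to z$ be a morphism in $\cD$ and $g \colon w \to z$ a morphism in $\cC$. Then $a \mapsto a\bar{k}$ is an equivalence
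\[ \Map_{\cC_{/z}}(u,w) \isoto \Map_{\cD_{/z}}(t,w). \]
\end{lemma}
\begin{proof}
The right-hand side is a fibre of the map $\Map_{\cD}(t,w) \to \Map_{\cD}(t,z)$ induced by $g$. By (S2) this map lies over $(\cC^F_{/t})^{\simeq}$, and over $k$ it is $\Map_{\cC}(u,w) \to \Map_{\cC}(u,z)$. The corresponding fibre of the latter is the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:dist}]
Consider a commutative square in $\cD$
\[
\begin{tikzcd}
w \arrow{r}{\rho'} \arrow{d}[swap]{g} & x \arrow{d}{l} \\
z \arrow{r}{\rho} & y
\end{tikzcd}
\]
with $g$ and $l$ in $\cC_L$. It is a pullback if and only if, for every morphism $t \xfrom{k} u \to z$ in $\cD$, composition with $\rho'$ is an equivalence
\begin{equation}\label{eq:test}
\Map_{\cD_{/z}}(t,w) \to \Map_{\cD_{/y}}(t,x).
\end{equation}
We check this for two kinds of squares.
\begin{enumerate}[(a)]
\item The square is a pullback in $\cC$. Then Lemma~\ref{lem:slice} identifies \eqref{eq:test} with the map $\Map_{\cC_{/z}}(u,w) \to \Map_{\cC_{/y}}(u,x)$, which is an equivalence.
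\item The square comes from a distributivity diagram \eqref{eq:distdiag}, with $\rho = \bar{f}$ and $\rho' = \epsilon\bar{f}_w$. It commutes by $l\epsilon\bar{f}_w \simeq (f^*g)\bar{f}_w \simeq \bar{f}g$. Now $t$ lies over $y$ by the span $t \xfrom{kf_u} f^*u \to y$. By (S3) we have $\rho' a\bar{k} \simeq (\epsilon \circ f^*a)\,\overline{kf_u}$ over $y$, naturally in $a \in \Map_{\cC_{/z}}(u,w)$. So Lemma~\ref{lem:slice} identifies \eqref{eq:test} with the equivalence \eqref{eq:distprop}.
\end{enumerate}
Every morphism in $\cD$ has the form $a\bar{f}$. The pullback of $l \in \cC_L$ along it is therefore obtained by pasting a square of type (a) and one of type (b), and so $(\cD,\cC_L)$ is a span pair.

Since left adjointable squares paste, a functor $\Phi$ on $\cD^{\op}$ is adjointable if and only if it takes the squares of both types to left adjointable squares. For type (a) this says that $\Phi|_{\cC^{\op}}$ is adjointable. For type (b) the mate is exactly \eqref{eq:disttr}. The two conditions on transformations are identical, as both concern the naturality squares for morphisms in $\cC_L$.
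\end{proof}

\subsection{The $(\infty,2)$-category of bispans}

We can now state the main theorem in full and read it off from the preceding results.

\begin{thm}\label{thm:main}
Let $(\cC,\cC_F,\cC_L)$ be a bispan triple. There is an \itcat{} $\BISPAN_{F,L}(\cC)$ and an $L$-distributive functor $j \colon \Span_F(\cC) \to \BISPAN_{F,L}(\cC)$ with the following properties.
\begin{enumerate}[(i)]
\item For every \itcat{} $\cX$, restriction along $j$ is an equivalence
\[ \FUN(\BISPAN_{F,L}(\cC),\cX) \isoto \FUN_{\dist}(\Span_F(\cC),\cX). \]
\item The functor $j$ induces an equivalence $\cC^{\simeq} \simeq \BISPAN_{F,L}(\cC)^{\simeq}$.
\item The morphisms from $x$ to $y$ are the bispans \eqref{eq:bispan}. The composite of
\[ x \xfrom{s_1} e_1 \xto{f_1} b_1 \xto{l_1} y \qquad\text{and}\qquad y \xfrom{s_2} e_2 \xto{f_2} b_2 \xto{l_2} z \]
is the bispan $x \xfrom{s_1q_1} n \xto{\tilde{f}q_2} w \xto{l_2g} z$ in the diagram
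\[
\begin{tikzcd}
 & n \arrow{r}{q_2} \arrow{dd}[swap]{q_1} & f_2^*w \arrow{rr}{\tilde{f}} \arrow{d}[swap]{\epsilon} & & w \arrow{d}{g} \\
 & & m \arrow{r}{p_2} \arrow{d}[swap]{p_1} & e_2 \arrow{r}{f_2} \arrow{d}{s_2} & b_2 \arrow{r}{l_2} & z \\
x & e_1 \arrow{l}[swap]{s_1} \arrow{r}{f_1} & b_1 \arrow{r}{l_1} & y,
\end{tikzcd}
\]
where $m = b_1 \times_y e_2$, the morphisms $\epsilon$, $\tilde{f}$, $g$ form a distributivity diagram for $p_2$ and $f_2$, and $n = e_1 \times_{b_1} f_2^*w$.
\item The 2-morphisms are the commutative diagrams
\[
\begin{tikzcd}[row sep=small]
 & e \arrow{dl}[swap]{s} \arrow{r}{f} \arrow{dd} & b \arrow{dd}{h} \arrow{dr}{l} \\
x & & & y \\
 & e' \arrow{ul}{s'} \arrow{r}[swap]{f'} & b' \arrow{ur}[swap]{l'}
\end{tikzcd}
\]
whose middle square is a pullback.
\end{enumerate}
\end{thm}
\begin{proof}
Let $j \colon \cD^{\op} \to \BISPAN_{F,L}(\cC)$ be the functor $i \colon \cD^{\op} \to \cT$ of Theorem~\ref{thm:span} for the span pair $(\cD,\cC_L)$. By that theorem and Proposition~\ref{propn:dist}, $j$ is $L$-distributive and (i) holds. Part (ii) follows from Theorem~\ref{thm:span}(iii) and (S1).

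Lemma~\ref{lem:slice} with $k = \id$ shows that the essentially surjective functor $\cC^L_{/y} \to \cD^L_{/y}$ is fully faithful. So Theorem~\ref{thm:span}(ii) gives
\[ \MAP(jx,jy) \simeq \cD_{/x} \times_{\cD} \cC^L_{/y}. \]
An object on the right consists of $l \colon b \to y$ in $\cC_L$ and a morphism $s\bar{f} \colon b \to x$ in $\cD$. This is a bispan, and it corresponds to the morphism $l_{\oplus}f_{\otimes}s^{\ostar}$. A morphism on the right consists of a map $h \colon b \to b'$ in $\cC$ over $y$ and an equivalence between the span $b \leftarrow e \to x$ and the composite span
\[ s'\,\overline{f'}\,h = (b \leftarrow b \times_{b'} e' \to x). \]
This is a diagram as in (iv).

It remains to compute composites. Using in turn base change for sums, distributivity of $j$, and composition in $\Span_F(\cC)$, we get
\begin{align*}
l_{2,\oplus}\,f_{2,\otimes}\,s_2^{\ostar}\;l_{1,\oplus}\,f_{1,\otimes}\,s_1^{\ostar}
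&\simeq l_{2,\oplus}\,f_{2,\otimes}\,p_{2,\oplus}\,p_1^{\ostar}\,f_{1,\otimes}\,s_1^{\ostar} \\
&\simeq l_{2,\oplus}\,g_{\oplus}\,\tilde{f}_{\otimes}\,(p_1\epsilon)^{\ostar}\,f_{1,\otimes}\,s_1^{\ostar} \\
&\simeq (l_2g)_{\oplus}\,(\tilde{f}q_2)_{\otimes}\,(s_1q_1)^{\ostar},
\end{align*}
which is the bispan described in (iii).
\end{proof}

\begin{remark}
Property (i) determines $\BISPAN_{F,L}(\cC)$ under $\Span_F(\cC)$, so it agrees with the \itcat{} constructed in \cite{EH}. Since functors preserve adjoints, the extension of a distributive functor $\Phi$ takes the bispan \eqref{eq:bispan} to $l_{\oplus}f_{\otimes}s^{\ostar} \colon \Phi(x) \to \Phi(y)$.
\end{remark}

\end{document}
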